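\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assu}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\title{Standard Errors for Direct Effects when the Interference Network Is Unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Randomized experiments are routinely analyzed as if units did not affect one another. When they do, the difference in means still estimates an average direct effect, but its usual standard error can be too small by an arbitrary factor. Existing corrections need the interference network, or inflate the variance by a bound on its degree. We show that the missing variance can instead be measured, by raising the treatment probability slightly and watching the units whose own treatment stays the same. First, we give a closed-form Wald interval for the assignment-conditional direct effect. It is asymptotically valid on every unknown network of maximum degree $d=o(\sqrt n)$, and it reduces to Neyman's interval when there is no interference. No procedure with a fixed number of experiments has both properties beyond this range. Second, we determine, up to constants, the optimal length of intervals with finite-sample coverage, for both the assignment-conditional and the expected direct effect. With one experiment the length is $\sqrt{d/n}$, even when interference is in fact absent. With three experiments it adapts to the interference that is present, and the price of not knowing the network falls to an additive $d/n$.
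\end{abstract}

\section{Introduction}
Online platforms evaluate most product changes through randomized experiments. The typical report is a difference in means with Neyman's standard error, and both were derived for units that do not interact. Users of a social network and sellers in a marketplace do interact, usually along channels that the analyst cannot list.

\citet{savje2021} showed that the point estimate survives. Under limited but otherwise unknown interference, it is consistent for the average effect of a unit's own treatment. They also showed that the standard error does not survive. Their repair multiplies the variance estimate by a measure of the degree of interference, which the analyst has to supply. A guess that is too small loses coverage, while a safe guess gives a wide interval whether or not interference is present. This left a basic problem open: can one report an interval that is valid under unknown interference, and whose width is set by the data?

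We resolve this problem with an idea of \citet{han2022}. They observed that a feature is often released through a sequence of experiments with increasing allocation, and that the units whose treatment never changes can be compared across experiments to test whether interference exists. We use the same units for estimation. After a small increase in allocation, the spread of their outcome changes measures the term that Neyman's formula omits.

\subsection{A motivating example and our contribution}
Suppose that $n$ units form pairs unknown to the analyst, and that each unit's outcome equals its partner's treatment. The direct effect is zero. Neyman's variance estimate is close to $1/n$, but the variance of the difference in means is close to $2/n$, so a nominal 95\% interval covers about 83\% of the time. With groups of size $m$ in place of pairs, the variance can be understated by a factor of $m$.

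Now raise the treatment probability by a small amount $h$. Among the units that keep their own treatment, a fraction $h$ see their outcome move by one. The mean squared change divided by $h$ is therefore $1$, which is exactly the missing part of the scaled variance. We have not identified a single pair.

Our results show that this calculation is general. Let $d$ be the maximum degree of the network. Let $I$ be the total squared effect of other units' treatments on a unit's outcome, averaged over units, and let $Q$ be the average variance that these treatments induce in an outcome. Both are defined in Section~\ref{sec:setup}. Outcomes may contain noise and arbitrary common time effects.

In Section~\ref{sec:wald}, we add an estimate of $I$ to Neyman's formula. The resulting Wald interval is valid for the assignment-conditional direct effect when $d=o(\sqrt n)$ (Theorem~\ref{th:wald}), and this range is sharp (Theorem~\ref{th:threshold}). The proof includes a central limit theorem for the whole range. The interval also tolerates weak interference among all pairs of units (Proposition~\ref{prop:dense}).

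In Section~\ref{sec:finite}, we give intervals with finite-sample coverage over all networks of degree at most $d$. Their lengths are optimal up to constants among all procedures, including those that choose later experiments adaptively (Theorems~\ref{th:finite} and~\ref{th:opt}):
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcc}
\hline
Target & One experiment & Any fixed number $K\ge3$\\
\hline
Assignment-conditional effect & $\sqrt{d/n}$ & $\sqrt{(1+I)/n}+d/n$\\
Expected effect & $\sqrt{d/n}$ & $\sqrt{(1+dQ)/n}+d/n$\\
\hline
\end{tabular}
\end{center}
Thus inflation cannot be avoided with one experiment, however weak the true interference is. With three, an analyst can guard against degrees of order $\sqrt n$ at no cost in rate when interference turns out to be weak.

\subsection{Related work}
The closest work is \citet{savje2021}, who defined both of our targets and proposed inflated variance estimators together with Chebyshev intervals. \citet{chin2018} and \citet{li2022} proved central limit theorems in which interference adds to the variance; see also \citet{park2026a}. Chin's dependency graph condition is a degree of $o(n^{1/4})$, and that graph can have degree of order $d^2$. These limit theorems are centered at an expected effect, whereas ours is centered at the assignment-conditional one.

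Variance estimators under interference have been built from exposure mappings \citep{aronow2017}, from network distances \citep{leung2022}, and from a jackknife that leaves out treatments \citep{park2026b}. \citet{yuan2026} give conservative intervals for rerandomized designs. All of these analyze one experiment, so by Theorem~\ref{th:opt} they cannot adapt without outside information on the network. \citet{rosenbaum2007} and \citet{choi2024} avoid such information by turning to attributable effects, which are different targets. \citet{basse2018} and \citet{gao2026} prove impossibility results for estimation and for specification testing. Our lower bounds, like those of \citet{gao2026}, put priors on potential outcomes. Our notion of adaptation is that of \citet{low1997} and \citet{robins2006}.

From \citet{han2022} we take the time fixed effect model, the focus on units with unchanged treatment, and the differencing across experiments. Their use of focal units goes back to \citet{aronow2012} and \citet{athey2018}. \citet{yu2022} and \citet{cortez2022} use rollouts for point estimation of the total effect without the network. We know of no earlier use of a rollout to obtain a standard error for a direct effect.

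Our quantity $I$ is the total influence of Boolean function analysis \citep{odonnell2014}, and measuring it by a small monotone perturbation is an idea from property testing \citep{ron2012}. Our normal approximation uses discrete integration by parts, as in \citet{privault2008} and \citet{nourdin2010}.

\section{Problem Setup}\label{sec:setup}
There are $K$ experiments on the same $n$ units. Unit $i$ has treatment $W_{i,k}\in\{0,1\}$ and outcome $Y_{i,k}$ in experiment $k$. The first experiment is the one we wish to analyze. We write $W=W_{1:n,1}$ and take its entries to be independent Bernoulli$(\pi)$ variables. The number $\pi\in(0,1)$ is fixed, and $v=\pi(1-\pi)$.

\begin{assu}[Time fixed effect]\label{as:time}
$Y_{i,k}=f_i(W_{1:n,k})+u_k+\epsilon_{i,k}$, for fixed functions $f_i:\{0,1\}^n\to[-1,1]$ and arbitrary constants $u_k$. The vectors $\epsilon_{i,1:K}$ are independent across units and independent of the random draws that assign treatments. Each has exchangeable entries with mean zero and fourth moment at most one.
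\end{assu}

\begin{assu}[Unknown network]\label{as:deg}
There are sets $N_i\subset[n]\setminus\{i\}$ such that $f_i(w)$ depends only on $w_i$ and $w_{N_i}$. Each $N_i$ has at most $d$ elements, and each unit belongs to at most $d$ of these sets.
\end{assu}

Here $1\le d<n$. Let $\M(d)$ be the class of models that satisfy both assumptions. It contains the usual design-based models, in which the errors vanish. The sets $N_i$ are unknown, and the form of $f_i$ is unrestricted.

For $a\in\{0,1\}$, let $f_i^a(w)$ be $f_i(w)$ with $w_i$ set to $a$. The assignment-conditional effect and the expected effect of \citet{savje2021} are
\[
\tau=\frac1n\sum_{i=1}^n\{f_i^1(W)-f_i^0(W)\},\qquad \bar\tau=\E\tau .
\]
The first is the average effect of a unit's own treatment in the experiment that was actually run. The two agree when own effects do not depend on other units' treatments. Without interference, both equal the sample average treatment effect.

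For a function $\phi$ of the treatments, let $\partial_j\phi$ be its value with $w_j=1$ minus its value with $w_j=0$. We measure the strength of interference by
\begin{align*}
I_a&=\frac1n\sum_i\sum_{j\ne i}\E\{\partial_jf_i^a(W)\}^2, & I&=(1-\pi)I_1+\pi I_0,\\
Q_a&=\frac1n\sum_i\Var f_i^a(W), & Q&=Q_0+Q_1 .
\end{align*}
We have $I\le4d$ and $Q\le2$, and the Efron--Stein inequality gives $Q\le v(I_0+I_1)\le I$. Both vanish without interference. Both are $O(1/d)$ if each outcome is a Lipschitz function of the treated fraction among $d$ neighbors. Finally, set
\begin{gather*}
\mu_a=\frac1n\sum_i\E f_i^a(W),\qquad y_i^a=f_i^a(W)+\epsilon_{i,1}-\mu_a,\qquad s_a^2=\frac1n\sum_i\E(y_i^a)^2,\\
V=\frac{s_1^2}{\pi}+\frac{s_0^2}{1-\pi}+I .
\end{gather*}
The first two terms of $V$ form Neyman's variance bound.

\section{Measuring interference}
In this section, we describe the procedures. We write $\var_{\I}$ for the sample variance over a set of units $\I$, with divisor $|\I|$, and $z$ for the $1-\alpha/2$ normal quantile. If a set used by an algorithm is empty, the algorithm returns $[-2,2]$.

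\subsection{A Wald interval from one increase in allocation}\label{sec:wald}
We will see that $V/n$ bounds the asymptotic variance of the difference in means around $\tau$, whatever the network is. So the only new task is to estimate $I$.

Suppose that the allocation rises by $h$, with $hd$ small. For each $j\in N_i$, the chance that $j$ is the only neighbor of $i$ to switch is about $h$, and in that case $f_i^a$ moves by $\partial_jf_i^a$. The mean squared movement over the units that stay in arm $a$ is thus about $hI_a$. Two other things move the outcomes. We remove the time effect by centering, and we remove the noise by subtracting the same statistic for a step in which no treatment changes. This gives Algorithm~\ref{alg:wald}.

\begin{algorithm}[ht]
\caption{Wald interval for $\tau$ (unknown network).}\label{alg:wald}
{\bf Input:} Level $\alpha$, step $h\in(0,(1-\pi)/2]$.
\begin{enumerate}
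\item Run experiments 1 and 2 with treatments $W$. Run experiment 3 with treatments $W'$, obtained by moving each control unit to treatment independently with probability $h/(1-\pi)$.
\item From experiment 1, compute the difference in means $\hat\tau$ and the sample variances $\hat s_1^2,\hat s_0^2$ of the two arms.
\item For $a\in\{0,1\}$, take the focal units $\I_a=\{i:W_i=W_i'=a\}$ and compute
\[
D_a=\var_{\I_a}(Y_{i,3}-Y_{i,2})-\var_{\I_a}(Y_{i,2}-Y_{i,1}).
\]
\item Set $\hat I=\max\{0,(1-\pi)D_1+\pi D_0\}/h$ and $\hat V=\hat s_1^2/\pi+\hat s_0^2/(1-\pi)+\hat I$.
\end{enumerate}
{\bf Output:} The interval $\hat\tau\pm z\sqrt{\hat V/n}$.
\end{algorithm}

Dropping $\hat I$ gives Neyman's interval. The algorithm runs in linear time and never withdraws a treatment. It needs $1/\sqrt n\ll h\ll1/d$. For instance, $h=n^{-1/2}\log n$ serves every network with $d=o(\sqrt n/\log n)$. If the errors vanish, experiment 2 duplicates experiment 1 up to a constant and can be skipped.

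\subsection{Intervals with finite-sample coverage}\label{sec:finite}
Suppose next that the analyst supplies a bound $d$, possibly a very crude one. Algorithm~\ref{alg:finite} then guarantees coverage at every sample size. For the expected effect, the relevant quantity is $Q$, which we measure by redrawing the treatments. The constants $c_0,C_0,n_0$ depend only on $\pi$ and $\alpha$. They come from Chebyshev's inequality in the proof of Theorem~\ref{th:finite}, and we have not optimized them.

\begin{algorithm}[ht]
\caption{Intervals for $\tau$ and $\bar\tau$ (unknown network, degree bound).}\label{alg:finite}
{\bf Input:} Level $\alpha$, degree bound $d$, target $\tau$ or $\bar\tau$.
\begin{enumerate}
\item For $\tau$, run Algorithm~\ref{alg:wald} with $h=c_0/d$, and set $H=\hat I$.
\item For $\bar\tau$, run steps 1--3 of Algorithm~\ref{alg:wald} with $W'$ an independent copy of $W$. Set $\hat Q=\max\{0,D_0+D_1\}/2$ and $H=d\hat Q$.
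\end{enumerate}
{\bf Output:} The interval $\hat\tau\pm C_0\{\sqrt{(1+H)/n}+d/n\}$, or $[-2,2]$ if $n<n_0$.
\end{algorithm}

\subsection{Extension to dense weak interference}\label{sec:dense}
In a marketplace, every unit may affect every other unit a little. To allow for this, replace $f_i$ by $f_i+r_i$, where $r_i$ may depend on all treatments and $\E r_i^a(W)=0$ for $a\in\{0,1\}$. Nonzero means can be moved into $f_i$. With $A_{ij}=\max_w|\partial_jr_i(w)|$, we require
\begin{equation}\label{eq:dense}
\frac1n\sum_i\Big\{\sum_{j\ne i}A_{ij}^2+h\Big(\sum_{j\ne i}A_{ij}\Big)^2\Big\}\to0 .
\end{equation}
When $h\to0$, this holds if $r_i$ is a Lipschitz function of the overall treated fraction, since then $A_{ij}=O(1/n)$. Algorithm~\ref{alg:wald} is used without change.

\section{Validity of the procedures}
In this section, $C$ denotes constants that depend only on $\pi$. The notation $U=O_P(b)$ is uniform. It means that for each $\gamma>0$ there are $C_\gamma$ and $n_\gamma$, depending only on $\pi$ and $\gamma$, such that $\PP(|U|>C_\gamma b)\le\gamma$ for all $n\ge n_\gamma$, all $d$, all $h\le\min\{1/d,(1-\pi)/2\}$ and all models in $\M(d)$.

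We rely on two known results. The first is the variance drop lemma of \citet{madiman2007}. It follows from the Hoeffding decomposition, because each nonconstant component occurs in at most $r$ summands.

\begin{lemm}[Variance drop]\label{le:drop}
Let $\xi_1,\dots,\xi_n$ be independent, and let each $Z_t$ be a square-integrable function of a subset of them. If every $\xi_l$ belongs to at most $r$ of the subsets, then $\Var(\sum_tZ_t)\le r\sum_t\Var Z_t$.
\end{lemm}

We always take $\xi_l=(W_l,W_l',\epsilon_{l,1:3})$. If $Z_i$ depends only on the units in $\bar N_i=N_i\cup\{i\}$, then $r=d+1$.

\begin{lemm}[Stein's bound; \citealp{ross2011}, Theorem 3.1]\label{le:stein}
The Wasserstein distance $d_W$ between a random variable $U$ and $N(0,1)$ is at most $\sup|\E\{\varphi'(U)-U\varphi(U)\}|$. The supremum is over bounded $\varphi$ with $\|\varphi'\|_\infty\le1$ and $\|\varphi''\|_\infty\le2$.
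\end{lemm}

We begin by expanding the estimator. Define
\[
\chi_i=\frac{W_i-\pi}{v},\qquad g_i=(1-\pi)y_i^1+\pi y_i^0,\qquad S=\sum_i\chi_ig_i,\qquad\sigma^2=\E S^2 .
\]
Note that $g_i$ does not depend on $W_i$, that $|g_i|\le2+|\epsilon_{i,1}|$, and that $\partial_jg_i$ does not involve the errors.

\begin{lemm}[Expansion]\label{le:exp}
Under Assumptions~\ref{as:time} and~\ref{as:deg},
\[
\hat\tau-\tau=\frac Sn+O_P\Big(\frac{\sqrt d}{n}\Big),\qquad
\hat\tau-\bar\tau=O_P\Big(\sqrt{\frac{1+dQ}{n}}\Big),\qquad
\hat s_a^2-s_a^2=O_P\Big(\sqrt{\frac dn}\Big).
\]
\end{lemm}

\begin{proof}
Let $p_1=\pi$ and $p_0=1-\pi$, and let $\theta_a$ be $np_a$ divided by the size of arm $a$. Then $\theta_a=1+O_P(n^{-1/2})$. Put $M_a=(np_a)^{-1}\sum_i\one\{W_i=a\}y_i^a$, which has mean zero. Split $y_i^a$ into $\E y_i^a+\epsilon_{i,1}$ and $f_i^a(W)-\E f_i^a(W)$. The first part contributes independent summands to $M_a$, and Lemma~\ref{le:drop} applies to the second. Hence $\Var M_a\le C(1+dQ)/n\le Cd/n$.

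Since $\hat\tau-\bar\tau=\theta_1M_1-\theta_0M_0$, the second claim follows. Also $\tau-\bar\tau=n^{-1}\sum_i(y_i^1-y_i^0)$. Using $W_i/\pi-1=(1-\pi)\chi_i$ and $1-(1-W_i)/(1-\pi)=\pi\chi_i$, we obtain the identity
\begin{equation}\label{eq:identity}
\hat\tau-\tau=S/n+(\theta_1-1)M_1-(\theta_0-1)M_0,
\end{equation}
which gives the first claim. Finally,
\[
\hat s_a^2=\frac{\theta_a}{np_a}\sum_i\one\{W_i=a\}(y_i^a)^2-\theta_a^2M_a^2 .
\]
The sum divided by $np_a$ has mean $s_a^2$, and by Lemma~\ref{le:drop} it has variance at most $Cd/n$.
\end{proof}

\begin{lemm}[Variance and normality]\label{le:clt}
Under Assumption~\ref{as:time},
\begin{equation}\label{eq:var}
\sigma^2=\frac1v\sum_i\E g_i^2+\sum_{i\ne j}\E(\partial_jg_i\,\partial_ig_j)\le nV .
\end{equation}
If Assumption~\ref{as:deg} also holds and $\sigma>0$, then
\[
d_W\big(S/\sigma,N(0,1)\big)\le C\Big\{\frac{d\sqrt{n(1+I)}}{\sigma^2}+\frac{dn(1+I)}{\sigma^3}\Big\}.
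\]
\end{lemm}

\begin{proof}
For any integrable function $\Psi$ of the treatments and errors, $\E(\chi_i\Psi)=\E(\partial_i\Psi)$. As $g_i$ does not depend on $W_i$, this gives
\begin{equation}\label{eq:parts}
\E(S\Psi)=\sum_i\E(g_i\,\partial_i\Psi).
\end{equation}
Take $\Psi=S$. We have $\partial_iS=g_i/v+\sum_{j\ne i}\chi_j\partial_ig_j$, so $\sigma^2=\E\Gamma$ for
\[
\Gamma=\sum_ig_i\,\partial_iS=\frac1v\sum_ig_i^2+\sum_{i\ne j}\chi_jg_i\,\partial_ig_j .
\]
Because $\partial_ig_j$ does not depend on $W_j$, we have $\E(\chi_jg_i\partial_ig_j)=\E(\partial_jg_i\,\partial_ig_j)$. This proves the equality in \eqref{eq:var}. By convexity,
\begin{equation}\label{eq:convex}
\frac1v\sum_i\E g_i^2\le n\Big(\frac{s_1^2}{\pi}+\frac{s_0^2}{1-\pi}\Big),\qquad\sum_{i\ne j}\E(\partial_jg_i)^2\le nI .
\end{equation}
The inequality in \eqref{eq:var} now follows from $2xy\le x^2+y^2$.

Next, let $U=S/\sigma$ and let $\varphi$ be as in Lemma~\ref{le:stein}. The variable $U$ equals one of its two values at $W_i=0$ and $W_i=1$. Taylor's theorem therefore gives $|\partial_i\varphi(U)-\varphi'(U)\partial_iS/\sigma|\le(\partial_iS)^2/\sigma^2$. By \eqref{eq:parts},
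\begin{equation}\label{eq:steinbound}
|\E\{\varphi'(U)-U\varphi(U)\}|\le\frac{\sqrt{\Var\Gamma}}{\sigma^2}+\frac1{\sigma^3}\sum_i\E\{|g_i|(\partial_iS)^2\}.
\end{equation}

The first sum in $\Gamma$ has variance at most $Cdn$, by Lemma~\ref{le:drop}. In the second sum, the term $(i,j)$ vanishes unless $i\in N_j$, and it depends only on the units in $\bar N_i\cup\bar N_j$. A given unit lies in $\bar N_i$ for at most $d+1$ indices $i$, and each index occurs in at most $2d$ of the nonvanishing terms. Lemma~\ref{le:drop} with $r=2d(d+1)$ thus bounds the variance of the second sum by
\[
Cd^2\sum_{i\ne j}\E\{g_i^2(\partial_ig_j)^2\}\le Cd^2nI .
\]
Here we used \eqref{eq:convex} and the independence of $\epsilon_{i,1}$ and $W$. Hence $\Var\Gamma\le Cd^2n(1+I)$.

Lastly, $\partial_iS$ has at most $d+1$ nonzero terms, so $(\partial_iS)^2\le Cd\{g_i^2+\sum_{j\ne i}(\partial_ig_j)^2\}$. The sum in \eqref{eq:steinbound} is therefore at most $Cdn(1+I)$.
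\end{proof}

We now show that the focal units measure $I$ and $Q$.

\begin{lemm}[Measurement]\label{le:meas}
Under Assumptions~\ref{as:time} and~\ref{as:deg},
\[
\hat I-I=O_P\Big(hd\,I+\sqrt{\frac{dI}{nh}}+\frac1{h\sqrt n}\Big),\qquad
\hat Q-Q=O_P\Big(\sqrt{\frac{dQ}{n}}+\frac1{\sqrt n}\Big).
\]
\end{lemm}

\begin{proof}
Fix $a$. Let $b_i=f_i^a(W')-f_i^a(W)$, $q=n^{-1}\sum_i\E b_i^2$ and $\bar b=n^{-1}\sum_i\E b_i$. We first show that, for either choice of $W'$,
\begin{equation}\label{eq:D}
D_a=q+O_P\big(\bar b^2+\sqrt{dq/n}+n^{-1/2}\big).
\end{equation}
The event $i\in\I_a$ is independent of $b_i$, and its probability $p$ is bounded below in terms of $\pi$. Write $\langle x\rangle=(np)^{-1}\sum_{i\in\I_a}x_i$ and $\theta=np/|\I_a|=1+O_P(n^{-1/2})$. Let $\eta_i=\epsilon_{i,3}-\epsilon_{i,2}$ and $\eta_i'=\epsilon_{i,2}-\epsilon_{i,1}$. The time effects cancel in sample variances, so
\[
D_a=\theta\langle b^2\rangle+\theta\langle2b\eta+\eta^2-\eta'^2\rangle-\theta^2\langle b+\eta\rangle^2+\theta^2\langle\eta'\rangle^2 .
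\]
Exchangeability gives $\E\eta_i^2=\E\eta_i'^2$. Thus, given the treatments, each of $\langle2b\eta+\eta^2-\eta'^2\rangle$, $\langle\eta\rangle$ and $\langle\eta'\rangle$ is a sum of independent centered terms and is $O_P(n^{-1/2})$. The variables $\langle b^2\rangle$ and $\langle b\rangle$ have means $q$ and $\bar b$. By Lemma~\ref{le:drop} and $|b_i|\le2$, both have variance at most $Cdq/n$. Since $q\le4$ and $d<n$, \eqref{eq:D} follows.

If $W'$ is an independent copy of $W$, then $q=2Q_a$ and $\bar b=0$. This proves the claim for $\hat Q$.

For increasing allocation, write $W_j'=\max(W_j,R_j)$, where the $R_j$ are independent Bernoulli$(\rho)$ variables and $\rho=h/(1-\pi)$. Fix $i$, and let $\phi=f_i^a$ and $\iota=\sum_{j\in N_i}\E\{\partial_j\phi(W)\}^2$. For $j\in N_i$, consider the event that $W_j=0$, $R_j=1$, and $R_l=0$ for all other $l\in N_i$. It has probability at least $h(1-\rho d)$, it is independent of $\partial_j\phi(W)$, and on it $b_i=\partial_j\phi(W)$. These events are disjoint, so
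\begin{equation}\label{eq:low}
\E b_i^2\ge h(1-\rho d)\,\iota .
\end{equation}
For the reverse bound, let $J$ be the set of units in $N_i$ that switch. Let $W^{[j]}$ agree with $W'$ on the coordinates below $j$ and with $W$ on the others. Telescoping gives $b_i=\sum_{j\in J}\partial_j\phi(W^{[j]})$. By Cauchy--Schwarz and $1+m\le2^m$,
\[
b_i^2\le\sum_{j\in N_i}\one\{j\in J\}\,2^{|J\setminus\{j\}|}\{\partial_j\phi(W^{[j]})\}^2 .
\]
For $l\in N_i\setminus\{j\}$ and $x\in\{0,1\}$,
\[
\E\big(2^{\one\{l\in J\}}\one\{W_l^{[j]}=x\}\big)\le\PP(W_l=x)+2h\le(1+2h/v)\,\PP(W_l=x).
\]
Independence across units then gives
\begin{equation}\label{eq:up}
\E b_i^2\le h(1+2h/v)^d\,\iota .
\end{equation}
As $hd\le1$, \eqref{eq:low} and \eqref{eq:up} imply $|q/h-I_a|\le Chd\,I_a$. Moreover, $(\E b_i)^2\le\PP(J\ne\emptyset)\,\E b_i^2\le hd\,\E b_i^2$, so $\bar b^2\le hdq$. We substitute these bounds into \eqref{eq:D}, divide by $h$, and use $I_a\le I/v$. Truncation at zero can only reduce the error.
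\end{proof}

\begin{theo}[Wald interval]\label{th:wald}
Consider any sequence of models in $\M(d)$ with $\liminf(s_0+s_1)>0$. Suppose that $hd\to0$ and $h\sqrt n\to\infty$, which can be arranged whenever $d=o(\sqrt n)$. Then $\hat V/V\to1$ in probability, and
\[
\liminf_{n\to\infty}\PP\Big(|\hat\tau-\tau|\le z\sqrt{\hat V/n}\Big)\ge1-\alpha .
\]
If $\sigma^2/(nV)\to1$, the coverage tends to $1-\alpha$. If $I\to0$, the endpoints differ from those of Neyman's interval by $o_P(n^{-1/2})$.
\end{theo}

\begin{proof}
We have $V\asymp1+I$, $d/\sqrt n\to0$, and $d/(nh)=hd/(h^2n)\to0$. Lemma~\ref{le:meas} gives $\hat I-I=o_P(1+I)$. Together with Lemma~\ref{le:exp}, this proves $\hat V/V\to1$ and the last claim. Lemma~\ref{le:exp} also gives
\[
(\hat\tau-\tau)\big/\sqrt{V/n}=S/\sqrt{nV}+o_P(1).
\]
By \eqref{eq:var}, every subsequence has a further subsequence along which $\sigma^2/(nV)\to\lambda\in[0,1]$. If $\lambda=0$, the right side tends to zero in probability. If $\lambda>0$, the Wasserstein bound in Lemma~\ref{le:clt} is $O(d/\sqrt n)$, so the right side converges to $N(0,\lambda)$. The coverage claims follow.
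\end{proof}

The correction cannot be scaled down. If $f_i(w)=c_i+\theta w_i+\sum_{j\ne i}B_{ij}w_j$ with $B$ symmetric, then \eqref{eq:var} holds with equality and the coverage is asymptotically exact.

\begin{theo}[Finite-sample coverage]\label{th:finite}
There are constants $c_0,C_0,n_0,C_1$, depending only on $\pi$ and $\alpha$, such that the following holds for all $n$, all $d$ and all models in $\M(d)$. With probability at least $1-\alpha$, the interval of Algorithm~\ref{alg:finite} contains its target and has length at most
\[
C_1\big\{\sqrt{(1+I)/n}+d/n\big\}\ \text{ for }\tau,\qquad C_1\big\{\sqrt{(1+dQ)/n}+d/n\big\}\ \text{ for }\bar\tau .
\]
\end{theo}

\begin{proof}
The case $n<n_0$ is absorbed in $C_1$. Let $H^*=I$ for the target $\tau$, and $H^*=dQ$ for the target $\bar\tau$. By Lemma~\ref{le:exp}, \eqref{eq:var} and Chebyshev's inequality, with probability at least $1-\alpha/2$ the estimation error is at most
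\begin{equation}\label{eq:err}
C_2\big\{\sqrt{(1+H^*)/n}+d/n\big\}.
\end{equation}
By Lemma~\ref{le:meas} with $h=c_0/d$, with probability at least $1-\alpha/2$,
\[
|\hat I-I|\le C_3\Big(c_0I+\sqrt{\frac{d^2I}{c_0n}}+\frac{d}{c_0\sqrt n}\Big),
\]
where $C_3$ does not depend on $c_0$. Take $c_0=\min\{(1-\pi)/2,1/(4C_3)\}$. The inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:self}
|H-H^*|\le H^*/2+C_4\big(d^2/n+d/\sqrt n\big)
\end{equation}
for the target $\tau$. For $\bar\tau$, multiplying the second bound of Lemma~\ref{le:meas} by $d$ gives \eqref{eq:self} in the same way. Since $d/\sqrt n\le1+d^2/n$, on this event $1+H+d^2/n$ and $1+H^*+d^2/n$ agree up to a constant factor. Comparing with \eqref{eq:err} proves both claims for a large enough $C_0$.
\end{proof}

When $d\le n^{1/4}$, the expected effect can also be covered without redrawing treatments. Indeed, \eqref{eq:self} for the target $\tau$ gives $dQ\le dI\le2d\hat I+4C_4$, so we may use $H=d\hat I$ with a larger $C_0$.

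\begin{prop}[Dense weak interference]\label{prop:dense}
Let $f$ satisfy the conditions of Theorem~\ref{th:wald}, and let the outcomes be generated by $f+r$ as in Section~\ref{sec:dense}. Under \eqref{eq:dense}, Algorithm~\ref{alg:wald} covers the assignment-conditional effect of $f+r$ with asymptotic probability at least $1-\alpha$.
\end{prop}

\begin{proof}
It suffices to show that adding $r$ changes $\hat\tau-\tau$ by $o_P(n^{-1/2})$ and $\hat V$ by $o_P(1+I)$. By the Efron--Stein inequality and \eqref{eq:dense}, $n^{-1}\sum_i\E\{r_i^a(W)\}^2\to0$. Hence $\hat s_a$ changes by $o_P(1)$.

The identity \eqref{eq:identity} is linear in the outcomes. Neither it nor \eqref{eq:var} uses the degree or the bound on $f_i$. Applied to $r$ alone, they give $M_a=o_P(1)$ and $\E S^2=o(n)$, which proves the first claim.

Let $c_i=r_i^a(W')-r_i^a(W)$. Then $|c_i|\le\sum_{j\ne i}A_{ij}\one\{W_j\ne W_j'\}$, so $n^{-1}\sum_i\E c_i^2=o(h)$ by \eqref{eq:dense}. In the notation of Lemma~\ref{le:meas}, $D_a$ changes by $\var(c)+2\cov(b,c)+2\cov(\eta,c)$, with sample moments taken over $\I_a$. The first term is $o_P(h)$. The second is $o_P\{h(1+I)\}$ by Cauchy--Schwarz, since $\var(b)=O_P(hI)$. Given the treatments, the third has mean zero and variance at most $C\var(c)/|\I_a|$, so it is $o_P(\sqrt{h/n})=o_P(h)$.
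\end{proof}

\section{Optimality of the procedures}
In this section, we compare our intervals with all procedures that use $K$ experiments. The first experiment is as in Section~\ref{sec:setup}. The later ones may use any treatments, chosen at random or from earlier outcomes. A procedure is \emph{honest} if its interval contains the target with probability at least $1-\alpha$ under every model in $\M(d)$.

Let $L_K(t)$ be the infimum of all $\ell$ for which some honest interval for $\tau$ has length at most $\ell$ with probability at least $1-\alpha$, under every model in $\M(d)$ with $I\le t$. Define $\bar L_K(t)$ in the same way for $\bar\tau$, with $Q\le t$ in place of $I\le t$.

\begin{theo}[Optimal length]\label{th:opt}
Let $\alpha\le0.05$ and $K\ge3$. Up to constants that depend only on $\pi$, $\alpha$ and $K$, for all $1\le d<n$,
\begin{align*}
L_1(t)&\asymp\sqrt{d/n}, & L_K(t)&\asymp\sqrt{(1+t)/n}+d/n && (0\le t\le d),\\
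\bar L_1(t)&\asymp\sqrt{d/n}, & \bar L_K(t)&\asymp\sqrt{(1+dt)/n}+d/n && (0\le t\le1).
\end{align*}
\end{theo}

\begin{proof}
The upper bounds for $K\ge3$ are Theorem~\ref{th:finite}. Those for one experiment follow from \eqref{eq:err}, since $I\le4d$ and $Q\le2$.

For the lower bounds, fix an honest procedure that achieves length $\ell$. Write $x_i=2w_i-1$, and let $w^{\oplus i}$ be $w$ with coordinate $i$ flipped. Time effects are zero throughout, and so are the errors except in Step 2. To form groups of size $m$, we take $G=\lfloor n/m\rfloor\ge n/(2m)$ disjoint groups and set $f_i=0$ for the remaining units. We write $w_c$ for the treatments in group $c$.

\emph{Step 1: one experiment.} Form groups of size $m=d+1$, and draw independent uniform signs $\beta_c$. For $i\in c$, compare
\[
f_i(w)=\beta_cx_i\qquad\text{and}\qquad\tilde f_i(w)=\beta_c\prod_{j\in c\setminus\{i\}}x_j=\Big(\beta_c\prod_{j\in c}x_j\Big)x_i .
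\]
Averaged over the signs, the two models give the same law for the data. The first has no interference, and both targets equal $2m\sum_c\beta_c/n$. In the second, both targets are zero. So under the first mixture, with probability at least $1-3\alpha\ge0.85$, the interval contains both values and has length at most $\ell$. By the Paley--Zygmund inequality, $|\sum_c\beta_c|\ge\sqrt G/2$ with probability at least $3/16>0.15$. Hence $\ell\ge m\sqrt G/n\ge\sqrt{d/(2n)}$.

\emph{Step 2: the term $n^{-1/2}$.} Let the errors be independent $N(0,1/2)$. Compare $f_i=0$ with $f_i=\theta x_i$, where $\theta=1/(10\sqrt{Kn})$. By the chain rule, the Kullback--Leibler divergence is $Kn\theta^2=0.01$, so the total variation distance is below $0.08$. Under the first model, with positive probability the interval contains $0$ and $2\theta$ and has length at most $\ell$. Hence $\ell\ge2\theta$. In the remaining steps we may therefore assume that the group size exceeds any constant depending on $\pi$ and $K$.

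\emph{Step 3: the term $d/n$.} Take a single group $c$ of size $m=d+1$. Form a random set $\mathcal B\subset\{0,1\}^m$ by including each point independently with probability $q=1/(10K)$. Compare the zero model with the model in which $f_i(w)=x_i\one\{w_c\in\mathcal B\}$ for $i\in c$, and $f_i=0$ otherwise.

Run the procedure in both models with the same random draws. In the zero model, its $K$ assignments are independent of $\mathcal B$. With probability at least $0.9$, none of them restricts to a point of $\mathcal B$, and then the two runs coincide. In the second model,
\[
n\tau=\sum_{i\in c}\big(\one\{W_c\in\mathcal B\}+\one\{W_c^{\oplus i}\in\mathcal B\}\big).
\]
Thus $n\tau$ is at least a Binomial$(m,q)$ variable. Also $n\bar\tau\ge m\,\PP(W_c\in\mathcal B\mid\mathcal B)$, and this conditional probability has mean $q$ and variance at most $q(1-2v)^m$. For large $m$, Chebyshev's inequality shows that either target is at least $mq/(2n)$ with probability at least $0.9$. Since $3\alpha+0.2<1$, we get $\ell\ge d/(20Kn)$.

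\emph{Step 4: a bound for hidden signs.} Consider a family of models indexed by signs $\beta_e$, all satisfying the relevant constraint on $I$ or $Q$. Suppose that each assignment reveals some of the signs, that these signs determine the outcomes, and that at most $N$ signs are revealed in total. Suppose that the target equals $T+\sum_e\lambda_e\beta_e$, where $T$ is observed and the $\lambda_e$ are functions of $W$ satisfying
\begin{equation}\label{eq:weights}
\sum_e\lambda_e=\Lambda,\qquad\sum_e\lambda_e^2\le\frac{\Lambda^2}{160^2N}
\end{equation}
for a constant $\Lambda>0$. We claim that $\ell\ge\Lambda/(20\sqrt N)$.

Draw the signs independently with mean $0$, or with mean $\theta=1/(10\sqrt N)$. Each newly revealed sign adds at most $\theta^2$ to the divergence, so the two laws of the data are within $0.08$ in total variation. Put $\delta=\Lambda/(40\sqrt N)$. By Chebyshev's inequality, under either prior, $\sum_e\lambda_e\beta_e$ is within $\delta$ of its mean with probability at least $15/16$. Under the first prior, with probability at least $1-3\alpha-1/8-0.08>0$, three events therefore hold together: the lower endpoint is at most $T+\delta$, the upper endpoint is at least $T+\Lambda\theta-\delta$, and the length is at most $\ell$. Hence $\ell\ge\Lambda\theta-2\delta$, which is the claim.

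\emph{Step 5: the term $\sqrt{t/n}$ for $\tau$.} Form groups of size $m=\lfloor t/4\rfloor+1$. Let $f_i(w)=x_i\beta_c(w_c)$ for $i\in c$, with a separate sign for each group and each of its assignments. Then $I\le4(m-1)\le t$, and we can take $N=KG$. Moreover,
\[
\tau=\frac mn\sum_c\beta_c(W_c)+\frac1n\sum_c\sum_{i\in c}\beta_c(W_c^{\oplus i}).
\]
The first term is observed. The second involves $Gm$ distinct signs, so $\Lambda=Gm/n$, and \eqref{eq:weights} holds once $m\ge160^2K$. Step 4 gives $\ell\ge\sqrt{m/(800Kn)}$.

\emph{Step 6: the term $\sqrt{dt/n}$ for $\bar\tau$.} Let $t>0$. Choose $r$ with $(1-2v)^r\le1/(160^2K)$, and form groups of size $m=d+1\ge2r$. In each group $c$, select a set $c'$ of $r$ units and give them $f_i=0$. For the other members, let $f_i(w)=\kappa x_i\beta_c(w_{c'})$ with $\kappa^2=t/2$. Then $Q\le t$, we can take $N=KG$, and
\[
\bar\tau=\frac{2\kappa(m-r)}{n}\sum_c\sum_{y\in\{0,1\}^r}\PP(W_{c'}=y)\,\beta_c(y).
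\]
Here $\Lambda=2\kappa(m-r)G/n\ge\kappa mG/n$ and $\sum_e\lambda_e^2=\Lambda^2(1-2v)^r/G$, so \eqref{eq:weights} holds. Step 4 gives $\ell\ge\sqrt{dt/(1600Kn)}$.
\end{proof}

Theorem~\ref{th:opt} rules out intervals of length $O(n^{-1/2})$ when $d\gg\sqrt n$. Our last result shows that the conclusion of Theorem~\ref{th:wald} already fails when $d$ is a small multiple of $\sqrt n$.

\begin{theo}[Degree threshold]\label{th:threshold}
Fix $K$ and $\gamma>0$, and let $d\ge\gamma\sqrt n$. Let $P_0$ be the model with $f=0$, $u=0$ and independent $N(0,1/2)$ errors. Suppose that, under $P_0$, the endpoints of a procedure differ from those of Neyman's interval by $o_P(n^{-1/2})$. Then, for either target, its minimum coverage over the models in $\M(d)$ with these errors has limit superior strictly below $1-\alpha$.
\end{theo}

\begin{proof}
Let $c$ be a uniformly random set of $m=\lfloor\gamma\sqrt n\rfloor$ units. Set $f_i(w)=\prod_{j\in c\setminus\{i\}}x_j$ for $i\in c$, and $f_i=0$ otherwise. Both targets are zero. The likelihood ratio against $P_0$ is $Z_c=\exp\{\sum_{i,k}(2\nu_{i,k}Y_{i,k}-\nu_{i,k}^2)\}$, where $\nu_{i,k}=f_i(W_{1:n,k})$.

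For two sets $c$ and $c'$, the product $Z_cZ_{c'}$ is the likelihood ratio for the means $\nu+\nu'$, multiplied by $\exp(2\sum_{i,k}\nu_{i,k}\nu'_{i,k})\le\exp(2K|c\cap c'|)$. The hypergeometric moment generating function is at most the binomial one \citep[Theorem 4]{hoeffding1963}. So the likelihood ratio of the mixture over $c$ has second moment at most
\[
\E e^{2K|c\cap c'|}\le(1+e^{2K}m/n)^m\le\exp(\gamma^2e^{2K}).
\]
The mixture is therefore contiguous to $P_0$. Under it, the endpoints are still $\hat\tau\pm z/\sqrt{2vn}+o_P(n^{-1/2})$.

Let $n_a$ and $m_a$ count the units in arm $a$, overall and within $c$. Given $W$ and $c$, the variable $\hat\tau$ is normal with variance $(1/n_1+1/n_0)/2$. Its mean has absolute value $m_1/n_1+m_0/n_0=\{2\gamma+o_P(1)\}/\sqrt n$. The coverage under the mixture thus tends to $\PP\{|N(0,1)+2\gamma\sqrt{2v}|\le z\}<1-\alpha$.
\end{proof}

\section{Discussion}
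\paragraph{The two targets.} The finite-sample results cover both direct effects. The Wald interval is for $\tau$. It covers $\bar\tau$ as well when $\tau-\bar\tau=o_P(n^{-1/2})$, but not in general. Our optimal interval for $\bar\tau$ redraws the treatments, and we have not determined the optimal length for this target when treatments cannot be withdrawn. Neither target is the effect of treating everyone.

\paragraph{Stability over time.} Our procedures assume that treatments have no carryover and that the noise behaves alike in the two steps. If the average variances of the two noise increments differ by $\delta$, then $\hat I$ is shifted by about $\delta/h$. This favors the largest step for which $hd$ is small. We have not studied the choice of $h$ numerically.

\paragraph{Two experiments.} The lower bounds in Steps 2--6 hold for $K=2$, and two experiments attain our upper bounds when the errors vanish. Whether two suffice in the presence of noise remains open.

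\paragraph{Average degree.} \citet{savje2021} also work with the average number of units with which a unit shares a source of interference. A bound $D\ge2$ on this average allows a single group of size $\lfloor\sqrt{n(D-1)}\rfloor$. Step 3 then forces a length of order $\sqrt{D/n}$ for any fixed $K$. A bound on this average alone is therefore not enough for adaptation.

\end{document}
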